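\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{{\bf Budget Balance under Generic Priors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks whether correlated beliefs allow exactly efficient, budget balanced mechanisms when agents have a continuum of types. With finitely many types and at least three agents, such mechanisms exist for almost every prior. We show that with a continuum the conclusion is reversed. For a topologically generic continuous prior, a given allocation rule is Bayesian implementable with balanced payments only if it has balanced payments that satisfy an ex post envelope condition. With private values, efficiency is then attainable only when a balanced Groves mechanism exists. The same holds in every H\"older class of exponent below one, and this threshold is exact for the public project problem with three or more agents. We also show that on convex payoff type spaces, balanced implementation on all finite common prior type spaces is equivalent to balanced ex post implementation. This equivalence is known to fail with finitely many payoff types.
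\end{abstract}

\section{Introduction}

This paper asks whether a designer who knows the common prior can reconcile exact efficiency with exact budget balance when types are correlated and range over a continuum. We show that, with private values and a generic prior, she can do so only if she could have done so without knowing the prior.

The question comes from the beginnings of Bayesian mechanism design. Groves mechanisms are efficient in dominant strategies, but they rarely balance the budget (Green and Laffont 1979, Walker 1980). Arrow (1979) and d'Aspremont and G\'erard-Varet (1979) restore balance under Bayesian incentive compatibility when types are independent, and the latter paper began the search for extensions to correlated types. For finite type spaces that search succeeded. With at least three agents, every allocation rule can be implemented with balanced payments for generic beliefs (d'Aspremont, Cr\'emer, and G\'erard-Varet 1990, 2004). For a continuum of types, Miller, Pratt, Zeckhauser, and Johnson (2007) obtain an approximate version, in which either incentive compatibility or truthfulness holds up to a small error. To our knowledge it has remained open whether the exact genericity theorem extends to a continuum.

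Our starting point is an idea of Lopomo, Rigotti, and Shannon (2021), who study mechanisms that must be incentive compatible for a set of beliefs. When nearby types share a belief, the envelope theorem holds in expectation under that belief. When they share a full-dimensional set of beliefs, the expectation can be removed and the envelope formula must hold state by state. In a Bayesian problem each type has one belief and the mechanism can be tailored to it, so this argument does not apply directly. We apply it instead to the freedom of perturbing the prior. Every violation of the ex post envelope formula produces a dense set of priors at which implementation fails by a strict margin. A Baire category argument then makes failure generic.

The first main result says that, for a generic continuous density, a given allocation rule is Bayesian implementable with balanced payments only if it has balanced payments satisfying the ex post envelope condition. The result allows any number of agents, types of any dimension, interdependent values, and unbounded payments, and it imposes no participation constraints. It implies that the impossibility theorems for balanced dominant strategy mechanisms hold for Bayesian mechanisms at generic priors. A version without budget balance extends the impossibility of Jehiel and Moldovanu (2001) from independent priors to generic correlated ones.

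Budget balance requires a new construction, because it links different agents and their beliefs must come from one prior. We arrange some of each agent's types around a cycle, and let the prior depend slightly on the sum of the agents' positions. If one agent moves his report a step along his cycle, the distribution of reports changes in the same way whichever agent it is. Balanced payments cannot punish such deviations on net. By the envelope theorem, a small step has only a second-order cost. The deviations are therefore profitable for someone unless a first-order identity holds, and these identities together amount to ex post balance.

Our second result uses the same construction to address a question of Bergemann and Morris (2005): when does implementation on all type spaces imply ex post implementation? They work with finitely many payoff types. Under budget balance they prove the implication for two agents and for two payoff types per agent, and they show by example that it fails in general. We prove that it holds for any number of agents when payoff types form a cube and valuations are smooth. It is enough to consider finite type spaces with a nearly uniform common prior.

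Our last result locates the boundary of the first. Generic impossibility holds in the H\"older space $C^r$ for every $r<1$. With at least three agents, the finite genericity theorem is recovered for $r\geq 2$. For efficient rules with private values and scalar types it is recovered already for $r\geq 1$.

Our work is related to the literature on the value of correlation that follows Cr\'emer and McLean (1988) and McAfee and Reny (1992). Matsushima (2007) and Kosenok and Severinov (2008) add participation constraints to the finite theory of balanced mechanisms. Neeman (2004) and Heifetz and Neeman (2006) emphasize that types with equal beliefs and different payoffs obstruct surplus extraction, and our perturbations begin by creating such types. Chen and Xiong (2013) and Gizatulina and Hellwig (2017) show that extraction of all but an arbitrarily small amount of surplus is nonetheless topologically generic. We use the same category notion of genericity and reach the opposite answer for exact implementation. Jehiel, Meyer-ter-Vehn, and Moldovanu (2012) obtain an impossibility theorem for multidimensional types when one mechanism must work for a neighborhood of beliefs. Here the mechanism needs to work for only one prior.

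Several ingredients are standard. The observation that balanced payments cannot deter deviations that cannot be attributed to a particular agent underlies the finite theory above, as well as Legros and Matthews (1993) and Rahman and Obara (2010). The mixed derivative test for balance appears in Laffont and Maskin (1980). Our positive result uses scoring rules paid to a third party, as in Johnson, Pratt, and Zeckhauser (1990) and Miller et al.\ (2007), together with an embedding argument like those of Gizatulina and Hellwig.

Section 2 sets up the model and gives a test for non-implementability. Section 3 proves the main result, and section 4 applies it to efficient allocation. Section 5 treats implementation on all finite type spaces, section 6 treats smooth priors, and section 7 concludes. Two technical lemmas are proved in the appendix.

\section{The Model}

In this section we describe the environment, record when the ex post envelope condition can be satisfied, and introduce the test for non-implementability on which the main result rests.

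\subsection{Setup}

There are $n\geq 2$ agents. Agent $i$ has a type $t_i\in T_i=[0,1]^{d_i}$, where $d_i\geq 1$. Let $T=\prod_i T_i$ and $d=\sum_i d_i$. Integrals and null sets refer to Lebesgue measure. Outcomes lie in a measurable space $X$, whose elements may be lotteries. When the outcome is $x$ and he pays $p_i$, agent $i$ has utility $v_i(x,t)-p_i$. We write $\nabla_i$ for the gradient in $t_i$, and $\partial_{ik}$ for the derivative in its $k$th coordinate. The following assumption is maintained throughout.

\begin{assumption}
Each $v_i:X\times T\to\R$ is measurable, and differentiable in $t_i$. There is a constant $\Lambda$ such that $|v_i|\leq\Lambda$, $|\nabla_i v_i|\leq\Lambda$, and $\nabla_i v_i$ is $\Lambda$-Lipschitz in $t_i$.
\end{assumption}

An \emph{allocation rule} is a measurable map $q:T\to X$. Given $q$, define the bounded functions
\[
W(t)=\sum_i v_i(q(t),t),\qquad g_i(t)=(\nabla_i v_i)(q(t),t).
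\]
By Assumption 1, for all $t\in T$ and $t_i'\in T_i$,
\begin{equation}\label{taylor}
\bigl|v_i(q(t),t_i',t_{-i})-v_i(q(t),t)-g_i(t)\cdot(t_i'-t_i)\bigr|\leq\Lambda|t_i'-t_i|^2.
\end{equation}
A \emph{payment rule} is a measurable map $p:T\to\R^n$. It gives ex post utilities $u_i(t)=v_i(q(t),t)-p_i(t)$. It is \emph{balanced} if $\sum_i p_i=0$ almost everywhere, or equivalently $\sum_i u_i=W$ almost everywhere. A \emph{prior} is a strictly positive continuous density $f$ on $T$.

\begin{definition}
A payment rule $p$ \emph{implements $q$ at the prior $f$} if each $p_i$ is integrable on $T$ and on every set $\{t_i\}\times T_{-i}$, and for all $i$ and $t_i,t_i'\in T_i$,
\begin{equation}\label{bic}
\int u_i(t)f(t)\,dt_{-i}\geq\int\bigl[v_i(q(t_i',t_{-i}),t)-p_i(t_i',t_{-i})\bigr]f(t)\,dt_{-i}.
\end{equation}
It \emph{implements $q$ ex post} if $u_i(t)\geq v_i(q(t_i',t_{-i}),t)-p_i(t_i',t_{-i})$ for all $i$, $t$, and $t_i'$.
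\end{definition}

For $r\geq0$, let $\F^r$ be the set of priors that lie in the closure of the smooth functions under the $C^r$ norm, with the topology of that norm. Thus $\F^0$ consists of all priors, with the uniform topology. For $0<r<1$ the norm is $\|\varphi\|_\infty+\sup_{t\neq t'}|\varphi(t)-\varphi(t')|/|t-t'|^r$. The supremum is at most $(2\|\varphi\|_\infty)^{1-r}\mathrm{Lip}(\varphi)^r$, so for $r<1$:
\begin{equation}\label{interp}
\text{uniform convergence with bounded Lipschitz constants implies $C^r$ convergence.}
\end{equation}
In particular, for $r<1$ the Lipschitz priors form a dense subset of $\F^r$.

A set is \emph{meager} if it is a countable union of nowhere dense sets, and a property is \emph{generic} if it fails only on a meager set. Each $\F^r$ is an open subset of a complete metric space, so by Baire's theorem a generic property holds on a dense set.

\subsection{The Ex Post Envelope Condition}

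The next definition adapts the condition of Lopomo, Rigotti, and Shannon (2021) to multidimensional types and null sets.

\begin{definition}
A payment rule satisfies the \emph{ex post envelope condition} if, for each $i$ and almost every $t_{-i}$, the function $u_i(\cdot,t_{-i})$ is Lipschitz and has gradient $g_i(\cdot,t_{-i})$ almost everywhere.
\end{definition}

There is a natural candidate for such a rule. Let
\begin{equation}\label{potential}
u_i^0(t)=\int_{T_i}\int_0^1 g_i\bigl(y+\sigma(t_i-y),t_{-i}\bigr)\cdot(t_i-y)\,d\sigma\,dy,\qquad p_i^0(t)=v_i(q(t),t)-u_i^0(t).
\end{equation}
These functions are bounded and measurable. If $U$ is Lipschitz on $T_i$ with gradient $g_i(\cdot,t_{-i})$ almost everywhere, then integrating along segments gives $U(t_i)-\int U=u_i^0(t_i,t_{-i})$. So $u_i^0$ is the only solution, up to a function of $t_{-i}$. We write
\[
G=\sum_i p_i^0=W-\sum_i u_i^0
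\]
for the budget surplus of $p^0$.

Suppose some payments implement $q$ ex post. For every $t_{-i}$, the function $u_i(\cdot,t_{-i})$ is then a maximum of $\Lambda$-Lipschitz functions, and its gradient is $g_i$ at every interior point of differentiability. Hence these payments differ from $p_i^0$ by a function of $t_{-i}$, and $p^0$ also implements $q$ ex post.

In the following lemma, derivatives are taken in the sense of distributions on the interior of $T$.

\begin{lemma}\label{solvable}
\begin{itemize}
\item[(i)] Some payment rule satisfies the ex post envelope condition if and only if
\begin{equation}\label{curl}
\partial_{ik}g_{il}-\partial_{il}g_{ik}=0\quad\text{for all }i,k,l.
\end{equation}
In that case $p^0$ satisfies it.
\item[(ii)] Suppose \eqref{curl} holds and
\begin{equation}\label{mixed}
\partial_{1k_1}\partial_{2k_2}\cdots\partial_{nk_n}G=0\quad\text{for all }k_1,\ldots,k_n.
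\end{equation}
Then there are bounded functions $h_i(t_{-i})$ such that $(p_i^0-h_i)_i$ is balanced. This rule satisfies the ex post envelope condition.
\end{itemize}
\end{lemma}

\subsection{Blocked Priors}

A \emph{relabeling} for agent $i$ is a bijection $R_i$ of $T_i$ that is measurable in both directions and preserves Lebesgue measure. We think of it as a reporting strategy, and write $R_it=(R_it_i,t_{-i})$. For a bounded function $\varphi$ on $T$, set
\[
C_i(\varphi)=\int\varphi(t)\Bigl[g_i(R_it)\cdot(R_it_i-t_i)+\Lambda|R_it_i-t_i|^2\Bigr]dt.
\]

\begin{definition}
A positive continuous function $f$ is \emph{blocked} if there are relabelings $R_1,\ldots,R_n$ such that
\begin{itemize}
\item[(a)] the function $\nu=f\circ R_i^{-1}-f$ is the same for every $i$, and
\item[(b)] the \emph{margin} $\gamma=\int\nu W-\sum_iC_i(f)$ is strictly positive.
\end{itemize}
It is \emph{strongly blocked} if this holds with $\nu=0$.
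\end{definition}

Condition (a) says that the distribution of reports does not reveal who deviated. Condition (b) ensures that the deviations are profitable in total before payments. Both are preserved when $f$ is multiplied by a positive constant, so we need not normalize the functions constructed below.

\begin{lemma}\label{baire}
Let $f$ be blocked with margin $\gamma$. If a balanced payment rule implements $q$ at a prior $f'$, then
\begin{equation}\label{blowup}
\gamma\leq2\|f'-f\|_\infty\Bigl(\Lambda d+\sum_i\|u_i\|_{L^1}\Bigr).
\end{equation}
Consequently, if blocked priors are dense in $\F^r$, then the priors at which $q$ has a balanced implementation form a meager subset of $\F^r$. With ``strongly blocked'' in place of ``blocked,'' both statements hold without requiring balance.
\end{lemma}

\begin{proof}
Applying \eqref{taylor} at the profile $R_it$ gives
\[
v_i(q(R_it),t)-p_i(R_it)\geq u_i(R_it)-g_i(R_it)\cdot(R_it_i-t_i)-\Lambda|R_it_i-t_i|^2.
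\]
Take $t_i'=R_it_i$ in \eqref{bic} for the prior $f'$, and integrate over $t_i$. This yields
\[
\int f'\,(u_i\circ R_i-u_i)\leq C_i(f').
\]
Replacing $f'$ by $f$ changes the left side by at most $2\|f'-f\|_\infty\|u_i\|_{L^1}$, and the right side by at most $2\Lambda d_i\|f'-f\|_\infty$. Because $R_i$ preserves measure, $\int f\,(u_i\circ R_i-u_i)=\int\nu u_i$. If the payments are balanced, or if $\nu=0$, these terms sum to $\int\nu W$. Summing over $i$ proves \eqref{blowup}.

Now let $A_M$ be the set of priors at which $q$ has a balanced implementation with $\sum_i\|u_i\|_{L^1}\leq M$. By \eqref{blowup}, each blocked prior has a neighborhood disjoint from $A_M$. If blocked priors are dense, then $A_M$ is nowhere dense and $\bigcup_{M=1}^\infty A_M$ is meager. The strongly blocked case is identical.
\end{proof}

Taking $f'=f$ shows that no balanced implementation exists at a blocked prior. Note also that being blocked depends on $q$ only through $W$ and the $g_i$, up to null sets. One meager set therefore serves for all allocation rules that share these functions.

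\section{Generic Priors: Main Result}

In this section we show that both requirements in Lemma \ref{solvable} are necessary for Bayesian implementation at a generic prior.

\begin{theorem}\label{main}
Let $q$ be an allocation rule and let $0\leq r<1$.
\begin{itemize}
\item[(i)] If no payment rule satisfies the ex post envelope condition, then for generic $f\in\F^r$ no payment rule implements $q$ at $f$.
\item[(ii)] If no balanced payment rule satisfies the ex post envelope condition, then for generic $f\in\F^r$ no balanced payment rule implements $q$ at $f$.
\end{itemize}
\end{theorem}

Both parts begin by making nearby types share a belief. Let $f$ be a Lipschitz prior, and take cubes $Q_i=a_i+[0,\ell]^{d_i}\subseteq T_i$. Define $\rho:T\to T$ coordinate by coordinate: a coordinate $y$, with corresponding corner coordinate $a$, is sent to
\[
y-\min\{\max\{y-a,0\},\ell\}.
\]
The map $\rho$ is $1$-Lipschitz and moves points by at most $\ell\sqrt d$. We call $f^\flat=f\circ\rho$ the \emph{flattening} of $f$. For every $i$, it does not vary with $t_i$ on $Q_i\times T_{-i}$. By \eqref{interp}, $f^\flat\to f$ in $C^r$ as $\ell\to0$, wherever the cubes are placed.

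The first lemma is the full dimension argument, applied to perturbations of the belief shared on $Q_i$.

\begin{lemma}\label{curllemma}
If \eqref{curl} fails, then strongly blocked priors are dense in $\F^r$ for every $r<1$.
\end{lemma}

\begin{proof}
Suppose \eqref{curl} fails for $i,k,l$. Fix a Lipschitz prior $f$ and a small $\ell$. Sums of products $\phi(t_i)\psi(t_{-i})$ are dense among test functions, so the distribution in \eqref{curl} is nonzero on some such product. Using a partition of unity, we may take $\phi$ to be supported in the interior of a cube $Q_i$ of side $\ell$. Let $\xi=(\partial_l\phi)\e_k-(\partial_k\phi)\e_l$, where $\e_k$ is the $k$th unit vector, and set
\[
J(\varphi)=\int\varphi(t)\,g_i(t)\cdot\xi(t_i)\,dt.
\]
Then $J(\psi)\neq0$.

Choose the other cubes arbitrarily and let $f^*=f^\flat+\eta\psi$. Since $J$ is linear, there are arbitrarily small $\eta$ for which $f^*>0$ and $J(f^*)\neq0$. The function $f^*$ still does not vary with $t_i$ on $Q_i\times T_{-i}$.

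The field $\xi$ has zero divergence and is supported inside $Q_i$. Its flow for time $s$ is therefore a relabeling $R_i$ with $f^*\circ R_i^{-1}=f^*$. Let the other relabelings be the identity, so that $\nu=0$. A change of variables gives
\[
C_i(f^*)=\int f^*(t)\Bigl[g_i(t)\cdot(t_i-R_i^{-1}t_i)+\Lambda|t_i-R_i^{-1}t_i|^2\Bigr]dt=sJ(f^*)+O(s^2).
\]
This is negative for small $s$ of the appropriate sign, so $f^*$ is strongly blocked. Taking first $\ell$ and then $\eta$ small makes $f^*$ arbitrarily close to $f$.
\end{proof}

The second lemma deals with budget balance. An agent with a scalar type has no loop of types to travel around, so we create one by interleaving two paths, one going up an interval and the other coming back. We write $\iota=\sqrt{-1}$.

\begin{lemma}\label{cyclelemma}
If \eqref{curl} holds and \eqref{mixed} fails, then blocked priors are dense in $\F^r$ for every $r<1$.
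\end{lemma}

\begin{proof}
Fix a Lipschitz prior $f$, and indices $k_1,\ldots,k_n$ for which \eqref{mixed} fails.

\medskip\noindent\emph{Step 1: choosing the cubes.}
For a cube $Q_i=a_i+[0,\ell]^{d_i}$, let $\chi_i(t_i)=\prod_l\sin(\pi(t_{il}-a_{il})/\ell)$ on $Q_i$, and $\chi_i=0$ elsewhere. The function $\chi=\prod_i\chi_i$ is nonnegative. Viewed as a function of the corner $a$, the average $\int G\chi/\int\chi$ converges to $G$ locally in $L^1$ as $\ell\to0$. Its derivative $\partial_{1k_1}\cdots\partial_{nk_n}$ in $a$ is a nonzero multiple of
\[
I=\Bigl(\frac{\ell}{2\pi}\Bigr)^n\int G\prod_i\partial_{ik_i}\chi_i.
\]
If $I$ vanished for all corners along a sequence $\ell\to0$, then \eqref{mixed} would hold for these indices. So for every sufficiently small $\ell$ there are cubes with $I\neq0$. Fix such cubes and the flattening $f^\flat$. It suffices to approximate $f^\flat$ by blocked functions.

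\medskip\noindent\emph{Step 2: the cycles.}
Let $K$ be a large integer, $\delta=\ell/(2K)$, and $\omega=\exp(\iota\pi/K)$. All asymptotic notation below refers to $K\to\infty$. For agent $i$, put $y=t_{ik_i}-a_{ik_i}$ and cut $Q_i$ into the slabs
\[
B_j=\{t_i\in Q_i:\ j\delta\leq y<(j+1)\delta\},\qquad j=0,\ldots,2K-1.
\]
Let $P_i$ be the relabeling that translates each slab onto the next one in the cycle
\[
B_0\to B_2\to\cdots\to B_{2K-2}\to B_{2K-1}\to B_{2K-3}\to\cdots\to B_1\to B_0
\]
and fixes all other points. It changes $y$ by $\pm\delta$ or $\pm2\delta$.

Let $b_i=\prod_{l\neq k_i}\sin(\pi(t_{il}-a_{il})/\ell)$. Define $z_i=0$ outside the slabs, and for $j=0,\ldots,K-1$ set
\[
z_i(t_i)=b_i(t_i)\sin^2(\pi y/\delta)\times
\begin{cases}
\exp\bigl(\iota\pi(j+\tfrac12)/K\bigr)&\text{on }B_{2j},\\
\exp\bigl(-\iota\pi(j+\tfrac12)/K\bigr)&\text{on }B_{2j+1}.
\end{cases}
\]
Then $|z_i|\leq1$, and $z_i$ has Lipschitz constant $O(K)$. Each step of the cycle advances the phase by $\pi/K$, so
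\[
z_i\circ P_i=\omega z_i,\qquad\overline{z}_i\circ P_i^{-1}=\omega\overline{z}_i.
\]
The average of $z_i$ in $y$ over $B_{2j}\cup B_{2j+1}$ is $\frac12b_i\cos(\pi y_j/\ell)$, where $y_j=(2j+1)\delta$ is the midpoint. Hence both $z_i$ and $\overline{z}_i$ converge, weak$^*$ in $L^\infty$, to $\frac{\ell}{2\pi}\partial_{ik_i}\chi_i$.

\medskip\noindent\emph{Step 3: choosing a direction of travel.}
The function $f^\flat$ is invariant under $P_i$. After a change of variables, the values of $C_i(f^\flat)$ for the two relabelings $P_i$ and $P_i^{-1}$ therefore add up to
\[
\int f^\flat(t)\,g_i(t)\cdot\bigl(2t_i-P_it_i-P_i^{-1}t_i\bigr)\,dt+O(\delta^2).
\]
The vector in parentheses is zero outside $B_0$, $B_1$, $B_{2K-2}$, and $B_{2K-1}$. On these slabs it is $O(\delta)$, and their measure is $O(\delta)$. So the sum is $O(\delta^2)$. We can thus choose $(R_i,\zeta_i)$ to be either $(P_i,z_i)$ or $(P_i^{-1},\overline{z}_i)$ in such a way that
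\begin{equation}\label{flatcost}
C_i(f^\flat)\leq c_1\delta^2,
\end{equation}
where $c_1$ does not depend on $K$.

Let $Z(t)=\prod_i\zeta_i(t_i)$. Then $Z\circ R_i^{-1}=\overline\omega Z$ for every $i$. The factors of $Z$ are bounded and depend on different variables, so Step 2 gives $\int GZ\to I$.

\medskip\noindent\emph{Step 4: the prior.}
Let $F=\mathrm{sign}(I)\re(\iota Z)$, and set
\[
f^*=f^\flat+\kappa\delta F,
\]
where $\kappa>0$ is a constant with $2\pi\kappa|I|/\ell>nc_1$. The perturbation $\kappa\delta F$ tends to zero uniformly and has bounded Lipschitz constant. So $f^*>0$ for large $K$, and $f^*\to f^\flat$ in $C^r$ by \eqref{interp}. For every $i$,
\[
f^*\circ R_i^{-1}-f^*=\kappa\delta\,\mathrm{sign}(I)\re\bigl(\iota(\overline\omega-1)Z\bigr)=:\nu,
\]
which is condition (a). Since $\iota(\overline\omega-1)=2\pi\delta/\ell+O(\delta^2)$,
\begin{equation}\label{gain}
\int\nu G=\delta^2\bigl(2\pi\kappa|I|/\ell+o(1)\bigr).
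\end{equation}

To verify (b), use $W=G+\sum_iu_i^0$ and $\int\nu u_i^0=\kappa\delta\int F\,(u_i^0\circ R_i-u_i^0)$. The margin is then
\begin{equation}\label{margin}
\gamma=\int\nu G-\sum_iC_i(f^\flat)+\kappa\delta\sum_i\Bigl[\int F\,(u_i^0\circ R_i-u_i^0)-C_i(F)\Bigr].
\end{equation}
We claim that each bracket is $o(\delta)$. Let $\e$ be the unit vector of coordinate $(i,k_i)$, and let $g=g_{ik_i}$, extended by zero outside $T$. By Lemma \ref{solvable}(i), $u_i^0$ is Lipschitz with derivative $g$ along almost every line in direction $\e$. For $s\in\{\pm\delta,\pm2\delta\}$, the integral of
\[
\bigl|u_i^0(t+s\e)-u_i^0(t)-s\,g(t+s\e)\bigr|
\]
over the set where $R_it=t+s\e$ is therefore at most
\[
|s|\sup_{|\sigma|\leq|s|}\|g(\cdot+\sigma\e)-g\|_{L^1}.
\]
This is $o(\delta)$, because translation is continuous in $L^1$. Since $|F|\leq1$ and the quadratic term in $C_i(F)$ is $O(\delta^2)$, the claim follows.

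Substituting \eqref{flatcost} and \eqref{gain} into \eqref{margin} gives
\[
\gamma\geq\delta^2\bigl(2\pi\kappa|I|/\ell-nc_1+o(1)\bigr),
\]
which is positive for large $K$. Thus $f^*$ is blocked.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
Under the hypothesis of (i), condition \eqref{curl} fails by Lemma \ref{solvable}(i). Lemmas \ref{baire} and \ref{curllemma} then give the conclusion. For (ii), if \eqref{curl} fails we can use (i). If it holds, then \eqref{mixed} fails by Lemma \ref{solvable}(ii), and Lemmas \ref{baire} and \ref{cyclelemma} apply.\hfill$\Box$

\medskip
For a rule that is ex post implementable without balance, the theorem gives a dichotomy.

\begin{corollary}\label{dichotomy}
Suppose some payment rule implements $q$ ex post. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] A bounded, balanced payment rule implements $q$ ex post, and hence at every prior.
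\item[(ii)] For each $r<1$, and for generic $f\in\F^r$, no balanced payment rule implements $q$ at $f$.
\end{itemize}
\end{corollary}

\begin{proof}
As noted in section 2.2, $p^0$ implements $q$ ex post and satisfies the ex post envelope condition. Thus \eqref{curl} holds. If \eqref{mixed} holds, the rule in Lemma \ref{solvable}(ii) gives (i). If not, Lemmas \ref{baire} and \ref{cyclelemma} give (ii).
\end{proof}

\section{Efficiency and Budget Balance}

In this section we apply the main result to two classical problems. A rule is \emph{efficient} if $q(t)$ maximizes $\sum_iv_i(x,t)$ for every $t$. Values are \emph{private} if each $v_i$ depends on $t$ only through $t_i$.

Call a function $\varphi$ on $T$ \emph{decomposable} if $\varphi(t)=\sum_ih_i(t_{-i})$ for all $t$ and some functions $h_i$. For $t^0,t^1\in T$, define the mixed difference
\[
\Delta\varphi(t^0,t^1)=\sum_{\alpha\in\{0,1\}^n}(-1)^{\alpha_1+\cdots+\alpha_n}\varphi(t_1^{\alpha_1},\ldots,t_n^{\alpha_n}).
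\]
A function is decomposable if and only if all its mixed differences vanish. For the converse direction, fix $t^1$ and solve $\Delta\varphi(t,t^1)=0$ for $\varphi(t)$. Every remaining term omits some $t_i$.

\begin{corollary}\label{efficient}
Suppose values are private and an efficient rule exists, so that $W(t)=\max_x\sum_iv_i(x,t_i)$. If $W$ is decomposable, there is a balanced Groves mechanism. Otherwise, for each $r<1$ and generic $f\in\F^r$, no efficient rule is implemented at $f$ by balanced payments.
\end{corollary}

\begin{proof}
Let $q$ be efficient. The Groves payments $v_i(q(t),t_i)-W(t)$ implement $q$ ex post and give $u_i=W$. Their sum is $-(n-1)W$. If $W$ is decomposable, adding functions of $t_{-i}$ balances them.

Conversely, suppose a balanced rule satisfies the ex post envelope condition. Then $u_i=W+h_i(t_{-i})$ almost everywhere, so $(n-1)W=-\sum_ih_i$ almost everywhere. Thus $\Delta W=0$ for almost all $(t^0,t^1)$. Since $W$ is continuous, it is decomposable. Hence Theorem \ref{main}(ii) applies whenever $W$ is not decomposable. All efficient rules share $W$, and they share $g_i=\nabla_iW$ almost everywhere, so one meager set serves for all of them.
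\end{proof}

\noindent{\bf Example 1: A public project.}
Let $d_i=1$, $X=\{0,1\}$, and $v_i(x,t_i)=x(t_i-c/n)$, where $0<c<n$ is the cost of the project. Then $W(t)=\max\{\sum_it_i-c,0\}$. For small $\eta>0$, take
\[
t_i^1=\frac{c+\eta/2}{n},\qquad t_i^0=t_i^1-\eta.
\]
Of the $2^n$ profiles in $\Delta W(t^0,t^1)$, only $t^1$ has $W>0$. So $W$ is not decomposable. For every $n\geq2$ and a generic continuous prior, there is no efficient and balanced Bayesian mechanism.

In particular, the expected externality mechanism works at every independent prior, yet every such prior is a uniform limit of priors at which no mechanism works. The same conclusion holds for allocating one object among the agents. There $W(t)=\max_it_i$, whose mixed difference over $\{0,1\}^n$ is $\pm1$.\hfill$\diamondsuit$

\medskip
\noindent{\bf Example 2: Interdependent values.}
Let $X=\{0,1\}$ and $v_i(x,t)=x\bigl(\sum_ja_{ij}\cdot t_j-c_i\bigr)$, with $a_{ij}\in\R^{d_j}$. Put $A_j=\sum_ia_{ij}$. An efficient rule chooses $x=1$ on one side of the hyperplane $\sum_jA_j\cdot t_j=\sum_ic_i$. Suppose this hyperplane meets the interior of $T$, and that $a_{ii}$ and $A_i$ are linearly independent for some $i$.

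Here $g_i=q\,a_{ii}$. The left side of \eqref{curl} is $A_{ik}(a_{ii})_l-A_{il}(a_{ii})_k$ times a nonzero measure on the hyperplane, so \eqref{curl} fails for some $k,l$. By Theorem \ref{main}(i), efficiency is not Bayesian implementable at a generic prior, even if the designer may run a deficit. Jehiel and Moldovanu (2001) obtain the corresponding impossibility for independent types.\hfill$\diamondsuit$

\section{Robustness and Finite Type Spaces}

In this section we turn to the robustness question of Bergemann and Morris (2005). The set $T_i$ now describes payoff types only, and payments may depend on richer types that also encode beliefs.

A \emph{finite type space} consists of nonempty finite sets $S_i$, maps $\theta_i:S_i\to T_i$, and a common prior $\mu$ on $S=\prod_iS_i$. For $0<\varepsilon<1$, it is \emph{$\varepsilon$-uniform} if
\[
1-\varepsilon\leq|S|\,\mu(s)\leq1+\varepsilon\quad\text{for all }s\in S.
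\]
The rule $q$ has a \emph{balanced implementation} on this space if there are payments $p_i:S\to\R$ with $\sum_ip_i=0$ such that truthful reporting of $s_i$ is a Bayesian equilibrium when the outcome is $q(\theta(s))$.

\begin{theorem}\label{robust}
Fix $0<\varepsilon<1$. The following are equivalent.
\begin{itemize}
\item[(i)] Some payment rule implements $q$ ex post and satisfies $\sum_ip_i(t)=0$ for every $t\in T$.
\item[(ii)] The rule $q$ has a balanced implementation on every finite type space.
\item[(iii)] The rule $q$ has a balanced implementation on every $\varepsilon$-uniform finite type space.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Assume (iii).

We first disregard balance. Fix $i$ and $t_{-i}$, and put $V(a,a')=v_i(q(a',t_{-i}),a,t_{-i})$. Give agent $i$ any finite set of types, give each other agent a single type, and use the uniform prior. Adding incentive constraints shows that
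\[
\sum_j\bigl[V(a_j,a_j)-V(a_j,a_{j+1})\bigr]\geq0
\]
for every finite cycle $(a_j)$ in $T_i$. By Rochet (1987), this condition is equivalent to the existence of $P:T_i\to\R$ with $V(a,a)-P(a)\geq V(a,a')-P(a')$ for all $a,a'$. As in section 2.2, it follows that $p^0$ implements $q$ ex post. It remains to show that its bounded surplus $G$ is decomposable.

Fix $t^0,t^1\in T$, a positive integer $J$, and an even integer $L>2J$. Let $S_i$ be the integers modulo $L$, and let $\theta_i(s_i)=t_i^0+\tau(s_i)(t_i^1-t_i^0)$, where
\[
\tau(j)=\begin{cases}
\min\{j/J,\,1\}&\text{if }0\leq j\leq L/2,\\
\max\{1-(j-L/2)/J,\,0\}&\text{if }L/2\leq j\leq L.
\end{cases}
\]
Let $\omega=\exp(2\pi\iota/L)$. For a complex number $c$ with $|c|=1$, to be chosen below, set
\[
\mu(s)=L^{-n}\bigl(1+\varepsilon\re(c\,\omega^{s_1+\cdots+s_n})\bigr).
\]
This is an $\varepsilon$-uniform prior. Write $s+\e_i$ for $s$ with its $i$th entry increased by one. The function
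\[
\nu(s)=\mu(s-\e_i)-\mu(s)=\varepsilon L^{-n}\re\bigl(c(\overline\omega-1)\omega^{s_1+\cdots+s_n}\bigr)
\]
does not depend on $i$.

Let $\lambda_i(s)\geq0$ be agent $i$'s ex post loss under $p^0$ from reporting $\theta_i(s_i+1)$ when the true profile is $\theta(s)$. With $s'=s+\e_i$, inequality \eqref{taylor} gives
\[
\lambda_i(s)\leq u_i^0(\theta(s))-u_i^0(\theta(s'))+g_i(\theta(s'))\cdot\bigl(\theta_i(s_i')-\theta_i(s_i)\bigr)+\Lambda\bigl|\theta_i(s_i')-\theta_i(s_i)\bigr|^2.
\]
Sum this around the cycle, holding $s_{-i}$ fixed. The $u_i^0$ terms cancel. The $g_i$ terms from the upward and downward paths cancel except at the two endpoints, leaving at most $2\Lambda d_i/J$. The quadratic terms add at most $2\Lambda d_i/J$. Hence $\sum_{s_i}\lambda_i(s)\leq4\Lambda d_i/J$. Since $\mu\leq2L^{-n}$,
\begin{equation}\label{loss}
\sum_i\sum_s\mu(s)\lambda_i(s)\leq\frac{8\Lambda d}{JL}.
\end{equation}

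Let $p$ be a balanced implementation on this type space, and put $w_i(s)=p_i(s)-p_i^0(\theta(s))$. Reporting $s_i+1$ is not profitable, so
\[
0\leq\sum_s\mu(s)\bigl[\lambda_i(s)+w_i(s+\e_i)-w_i(s)\bigr]=\sum_s\mu(s)\lambda_i(s)+\sum_s\nu(s)w_i(s).
\]
Sum over $i$, and use $\sum_iw_i=-G\circ\theta$ and \eqref{loss}. This gives
\begin{equation}\label{finiteineq}
L\sum_s\nu(s)G(\theta(s))\leq\frac{8\Lambda d}{J}.
\end{equation}

Now let $L\to\infty$ with $J$ fixed. Apart from a vanishing fraction of the cycle, $\theta_i$ equals $t_i^1$ on the first half and $t_i^0$ on the second half. The integrals of $\exp(2\pi\iota\sigma)$ over $[0,\frac12]$ and $[\frac12,1]$ are $\iota/\pi$ and $-\iota/\pi$. Also $L(\overline\omega-1)\to-2\pi\iota$. Since $G$ is bounded, the left side of \eqref{finiteineq} converges to
\[
\varepsilon\re\bigl(c\,(-2\pi\iota)(-\iota/\pi)^n\bigr)\,\Delta G(t^0,t^1).
\]
For a suitable $c$ this equals $2\varepsilon\pi^{1-n}|\Delta G(t^0,t^1)|$. As $J$ is arbitrary, $\Delta G(t^0,t^1)=0$. Therefore $G=\sum_ih_i(t_{-i})$ everywhere, with measurable $h_i$, and the payments $p_i^0-h_i$ satisfy (i).
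\end{proof}

The proof uses the shape of $T_i$ to connect two payoff types by many small steps, so that the total loss in \eqref{loss} is negligible. With finitely many payoff types the steps cannot be refined. This is why the counterexample of Bergemann and Morris does not conflict with Theorem \ref{robust}.

\section{Smooth Priors}

In this section we show that the restriction $r<1$ in Theorem \ref{main} cannot be removed. Flattening is not a small perturbation in $C^1$. In that topology beliefs generically move at a positive rate with types, which makes scoring rules effective.

For each $i$, let $\phi_i:T_{i+1}\to\R^{2d_i+1}$ be a smooth map whose components are orthonormal in $L^2$ and have mean zero. Here agents are indexed modulo $n$. For a prior $f$, let
\[
m_i(t_i)=E_f\bigl[\phi_i(t_{i+1})\mid t_i\bigr].
\]
Call $f$ \emph{separating} if there is $c>0$ such that $|m_i(t_i)-m_i(t_i')|\geq c|t_i-t_i'|$ for all $i$, $t_i$, and $t_i'$.

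\begin{lemma}\label{whitney}
For every $r\geq1$, the separating priors are open and dense in $\F^r$.
\end{lemma}

\begin{theorem}\label{smooth}
Let $n\geq3$ and let $f$ be separating.
\begin{itemize}
\item[(i)] If $f\in\F^2$, then every allocation rule is implemented at $f$ by bounded payments that sum to zero everywhere.
\item[(ii)] If $f\in\F^1$, values are private, and $d_1=1$, then the same holds for every efficient rule.
\end{itemize}
\end{theorem}

\begin{proof}
In both parts we use the identity
\begin{equation}\label{score}
E_f\bigl[\,|\phi_i(t_{i+1})-m_i(a')|^2\mid t_i=a\bigr]=|m_i(a)-m_i(a')|^2+\text{a function of $a$ alone}.
\end{equation}

For (i), let $V_i(a,a')=E_f[v_i(q(a',t_{-i}),t)\mid t_i=a]$. By Assumption 1 and $f\in C^2$, the gradient of $V_i$ in its first argument is bounded, and is Lipschitz in that argument uniformly in $a'$. The map $m_i$ is $C^2$, and its derivative $Dm_i$ has a bounded continuous left inverse. So there is a bounded measurable $\beta_i$ such that $\beta_i(a')^\top Dm_i(a')$ is the gradient of $V_i(\cdot,a')$ at $a'$. By Taylor's theorem, for some constant $C$,
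\[
V_i(a,a')-V_i(a',a')-\beta_i(a')\cdot\bigl(m_i(a)-m_i(a')\bigr)\leq C|a-a'|^2.
\]
Choose $\kappa\geq C/c^2$, and set
\[
\sigma_i(a',t_{i+1})=V_i(a',a')+\beta_i(a')\cdot\bigl(\phi_i(t_{i+1})-m_i(a')\bigr)+\kappa\bigl|\phi_i(t_{i+1})-m_i(a')\bigr|^2.
\]
By \eqref{score}, when agent $i$ pays $\sigma_i$, type $a$ gains at most $(C-\kappa c^2)|a-a'|^2\leq0$ from reporting $a'$. Pay $\sigma_i$ to agent $i+2$. Since $n\geq3$, this receipt does not depend on his report, so his incentives are unaffected and the budget balances.

For (ii), start from the Groves payments $v_i(q(t),t_i)-W(t)$. Let agent 1 pay an additional $(n-1)W(t)+\sigma(t_1,t_2)$, and let agent 3 receive $\sigma(t_1,t_2)$. The budget balances, and only agent 1's incentives are in question. Define
\[
H(a,y)=(n-1)E_f\bigl[g_1(y,t_{-1})\mid t_1=a\bigr].
\]
Because $f\in C^1$, this function is $C$-Lipschitz in $a$ for some $C$, uniformly in $y$. Set
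\[
\sigma(a',t_2)=-\int_0^{a'}H(y,y)\,dy+\kappa\bigl|\phi_1(t_2)-m_1(a')\bigr|^2,\qquad\kappa\geq C/c^2.
\]
Recall that $W$ is Lipschitz in $t_1$ with derivative $g_1$. If type $a$ reports $a'$, his expected additional payment therefore rises by
\[
\int_a^{a'}\bigl[H(a,y)-H(y,y)\bigr]dy+\kappa\bigl|m_1(a)-m_1(a')\bigr|^2\geq(\kappa c^2-C)(a-a')^2\geq0.
\]
The Groves payments already make truth optimal, so agent 1 reports truthfully.
\end{proof}

Together with Example 1, this gives a complete answer for the public project with $n\geq3$. An efficient balanced mechanism exists for generic $f\in\F^r$ when $r\geq1$, and fails to exist for generic $f\in\F^r$ when $r<1$.

The failure for $r<1$ does not arise because distinct types hold identical beliefs. The priors for which every $m_i$ is injective are dense in $\F^r$, by Lemma \ref{whitney}. They are also a countable intersection of open sets, each requiring $m_i(a)\neq m_i(a')$ whenever $|a-a'|\geq1/k$. So the generic prior in Theorem \ref{main} can be taken to have beliefs that identify types.

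\section{Conclusion}

We have shown that the generic existence of balanced Bayesian mechanisms does not carry over from finite type spaces to continuous priors on a continuum of types. At a generic such prior, a given allocation rule must pass the same envelope tests that ex post implementation imposes. The construction behind this result also establishes the equivalence of robust and ex post implementation under budget balance when payoff types form a cube.

These results have limits. They concern exact implementation of a rule that is fixed before the prior is chosen, and they use a topological notion of genericity. We make no claim about measure-theoretic notions such as prevalence. Two ranges of smoothness also remain undecided: $1\leq r<2$ outside the case covered by Theorem \ref{smooth}(ii), and $r\geq1$ with two agents.

\section{Appendix}

\noindent\emph{Proof of Lemma \ref{solvable}.}
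For (i), necessity follows because distributional derivatives commute: apply this for almost every $t_{-i}$, and then integrate.

For sufficiency, test \eqref{curl} against products $\phi(t_i)\psi(t_{-i})$. For each test function $\phi$, this gives
\[
\int\bigl(g_{il}\,\partial_k\phi-g_{ik}\,\partial_l\phi\bigr)\,dt_i=0\quad\text{for almost every }t_{-i}.
\]
Using a countable $C^1$-dense family of test functions, we conclude that $g_i(\cdot,t_{-i})$ has zero curl for almost every $t_{-i}$. A bounded field with zero curl on a cube is the gradient of a Lipschitz function. (Apply Poincar\'e's lemma to its mollifications and pass to the limit.) By the remark after \eqref{potential}, that function is $u_i^0(\cdot,t_{-i})$ up to a constant.

For (ii), let $\mathcal I_i$ denote integration over $t_i$. A test function $\phi_i$ on the open cube with $\int\phi_i=0$ is a sum of first derivatives of test functions. So \eqref{mixed} implies $\int G\prod_i\phi_i=0$ for all such $\phi_1,\ldots,\phi_n$. These test functions are dense among the mean zero functions in $L^2(T_i)$. Hence $\prod_i(\mathrm{Id}-\mathcal I_i)G=0$ almost everywhere. Expanding the product gives
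\[
G=\sum_{\emptyset\neq N\subseteq\{1,\ldots,n\}}(-1)^{|N|+1}\Bigl(\prod_{i\in N}\mathcal I_i\Bigr)G\quad\text{almost everywhere}.
\]
Let $h_i$ be the sum of the terms with $\min N=i$. Then $h_i$ is bounded and does not depend on $t_i$, and $\sum_i(p_i^0-h_i)=0$ almost everywhere.\hfill$\Box$

\bigskip
\noindent\emph{Proof of Lemma \ref{whitney}.}
It suffices to treat one agent $i$, since a finite intersection of open dense sets is open and dense. The map $f\mapsto m_i$ is continuous in the $C^1$ norms, and $T_i$ is convex. So a small change in $f$ changes $m_i$ by a map with small Lipschitz constant. This proves openness.

For density, let $f$ be a smooth prior, with marginal density $f_i$ on $T_i$, and let $N=2d_i+1$. For an $N\times d_i$ matrix $A$, set
\[
f_A(t)=f(t)+f_i(t_i)\,(At_i)\cdot\phi_i(t_{i+1}).
\]
For small $A$ this is a prior with the same marginal $f_i$, and it tends to $f$ in $C^r$ as $A\to0$. Its moment map is $t_i\mapsto m_i(t_i)+At_i$.

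We now use the dimension count from Whitney's embedding theorem. Extend $m_i$ smoothly to a neighborhood of $T_i$. The triples $(A,a,a')$ with $a\neq a'$ and $m_i(a)+Aa=m_i(a')+Aa'$ form a smooth manifold of dimension $Nd_i+2d_i-N$. The triples $(A,a,\xi)$ with $|\xi|=1$ and $(Dm_i(a)+A)\xi=0$ form one of dimension $Nd_i+2d_i-1-N$. Both dimensions are smaller than $Nd_i$, so the projections of these manifolds to the space of matrices are null. For almost every $A$, the moment map of $f_A$ is therefore injective and has injective derivative. By compactness of $T_i$, it satisfies the required lower bound for some $c>0$.\hfill$\Box$

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

Arrow, K. J. (1979): ``The Property Rights Doctrine and Demand Revelation under Incomplete Information,'' in \emph{Economics and Human Welfare}, ed.\ M. Boskin. Academic Press.

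Bergemann, D., and S. Morris (2005): ``Robust Mechanism Design,'' \emph{Econometrica}, 73, 1771--1813.

Chen, Y.-C., and S. Xiong (2013): ``Genericity and Robustness of Full Surplus Extraction,'' \emph{Econometrica}, 81, 825--847.

Cr\'emer, J., and R. McLean (1988): ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica}, 56, 1247--1257.

d'Aspremont, C., J. Cr\'emer, and L.-A. G\'erard-Varet (1990): ``Incentives and the Existence of Pareto-Optimal Revelation Mechanisms,'' \emph{Journal of Economic Theory}, 51, 233--254.

d'Aspremont, C., J. Cr\'emer, and L.-A. G\'erard-Varet (2004): ``Balanced Bayesian Mechanisms,'' \emph{Journal of Economic Theory}, 115, 385--396.

d'Aspremont, C., and L.-A. G\'erard-Varet (1979): ``Incentives and Incomplete Information,'' \emph{Journal of Public Economics}, 11, 25--45.

Gizatulina, A., and M. Hellwig (2017): ``The Generic Possibility of Full Surplus Extraction in Models with Large Type Spaces,'' \emph{Journal of Economic Theory}, 170, 385--416.

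Green, J., and J.-J. Laffont (1979): \emph{Incentives in Public Decision-Making}. North-Holland.

Heifetz, A., and Z. Neeman (2006): ``On the Generic (Im)Possibility of Full Surplus Extraction in Mechanism Design,'' \emph{Econometrica}, 74, 213--233.

Jehiel, P., M. Meyer-ter-Vehn, and B. Moldovanu (2012): ``Locally Robust Implementation and Its Limits,'' \emph{Journal of Economic Theory}, 147, 2439--2452.

Jehiel, P., and B. Moldovanu (2001): ``Efficient Design with Interdependent Valuations,'' \emph{Econometrica}, 69, 1237--1259.

Johnson, S., J. Pratt, and R. Zeckhauser (1990): ``Efficiency Despite Mutually Payoff-Relevant Private Information: The Finite Case,'' \emph{Econometrica}, 58, 873--900.

Kosenok, G., and S. Severinov (2008): ``Individually Rational, Budget-Balanced Mechanisms and Allocation of Surplus,'' \emph{Journal of Economic Theory}, 140, 126--161.

Laffont, J.-J., and E. Maskin (1980): ``A Differential Approach to Dominant Strategy Mechanisms,'' \emph{Econometrica}, 48, 1507--1520.

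Legros, P., and S. Matthews (1993): ``Efficient and Nearly-Efficient Partnerships,'' \emph{Review of Economic Studies}, 60, 599--611.

Lopomo, G., L. Rigotti, and C. Shannon (2021): ``Uncertainty in Mechanism Design,'' arXiv preprint.

Matsushima, H. (2007): ``Mechanism Design with Side Payments: Individual Rationality and Iterative Dominance,'' \emph{Journal of Economic Theory}, 133, 1--30.

McAfee, R. P., and P. Reny (1992): ``Correlated Information and Mechanism Design,'' \emph{Econometrica}, 60, 395--421.

Miller, N., J. Pratt, R. Zeckhauser, and S. Johnson (2007): ``Mechanism Design with Multidimensional, Continuous Types and Interdependent Valuations,'' \emph{Journal of Economic Theory}, 136, 476--496.

Neeman, Z. (2004): ``The Relevance of Private Information in Mechanism Design,'' \emph{Journal of Economic Theory}, 117, 55--77.

Rahman, D., and I. Obara (2010): ``Mediated Partnerships,'' \emph{Econometrica}, 78, 285--308.

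Rochet, J.-C. (1987): ``A Necessary and Sufficient Condition for Rationalizability in a Quasi-linear Context,'' \emph{Journal of Mathematical Economics}, 16, 191--200.

Walker, M. (1980): ``On the Nonexistence of a Dominant Strategy Mechanism for Making Optimal Public Decisions,'' \emph{Econometrica}, 48, 1521--1540.

\endgroup

\end{document}
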